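\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\wto}{\stackrel{\text{w}}{\to}}
\newcommand{\dto}{\stackrel{\text{d}}{\to}}

\title{Convergence of Predictive Distributions Without Tightness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bayesian predictive inference starts from a rule for predicting the next observation, and it relies on these predictions having a limit. Battiston and Cappello proved that the limit exists for \emph{Almost Conditionally Identically Distributed} (a.c.i.d.) sequences with summable parameters $(\xi_n)_{n\geq0}$: the predictive distributions converge weakly almost surely, and the observations are asymptotically exchangeable. We give a short and elementary proof of this theorem. Each point of the sample space is coded by a binary array, which records the basic balls that contain it. One bounded supermartingale then shows both that the predictive law of the code converges and that its limit is carried by codes of actual points. Asymptotic exchangeability follows from a telescoping sum. The proof uses no tightness, no maximal inequality and no representation theorem for stable limits. It holds on every Polish space and for every filtration, and it needs $\sum_n\xi_n$ to be finite only almost surely.
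\end{abstract}

\noindent\textbf{Keywords:} Almost Supermartingales, Asymptotic Exchangeability, Conditional Identical Distribution, Predictive Distributions, Random Probability Measures.

\section{Introduction}\label{sec:intro}

A Bayesian analysis can begin with predictions in place of a likelihood and a prior. One specifies the law of each observation given the past, simulates the unobserved part of the population, and evaluates the estimand on the completed data \citep{fp20,fhw23}. Two properties give this procedure its meaning. The predictive distributions should converge to a random probability measure, which takes the role of the unknown model. Observations in the distant future should also behave as a sample from that measure, a property called \textit{Asymptotic Exchangeability}.

Both properties hold if the predictive distributions form a measure-valued martingale, that is, if the observations are \textit{Conditionally Identically Distributed} (c.i.d.) \citep{ald85,kal88,bpr04}. Many natural rules are not of this kind, including recursive kernel estimators and the parametric Bayesian bootstrap. To cover them, \citet{bc25} allowed an error $\xi_n$ in the martingale identity at time $n$. Their main result, Theorem~1 of that paper, is that both properties persist when $\E(\sum_n\xi_n)<\infty$.

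The predictive probability of any fixed set is easily seen to converge. The difficulty is to assemble these limits into a probability measure on the sample space, and we know of three ways in which this has been done. \citet{bc25} prove that the predictive distributions are almost surely tight, by means of a maximal inequality of \citet{rs71} and a doubly indexed family of compact sets. They conclude with Prokhorov's theorem and Lemma~8.2 of \citet{ald85}. \citet{lpr25} treat quasi-martingale predictives. They take the limiting measure from the general results of \citet{bpr06}, and derive asymptotic exchangeability through stable convergence. Most recently, \citet[Theorem~2]{bc26} gave a second proof, which weakens the assumption to $\sum_n\xi_n<\infty$ almost surely and yields stable convergence of the shifted sequence. There the limiting measure is supplied by Lemma~2.4 of \citet{bpr04}. That lemma rests in turn on the weak sequential completeness of the set of probability measures on a Polish space, and on the representation of stable limits by random measures.

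\subsection{Preview of Contributions}

We construct the limiting measure directly, so that none of these results is needed. The construction takes place on a space of binary arrays, where every finitely additive probability on the cylinder sets is automatically a measure. It remains to check that the limit gives no mass to arrays that do not describe a point of the sample space. This check is one line of the supermartingale inequality that has already produced the limit.

Section~\ref{sec:prelim} introduces a.c.i.d.\ sequences and the binary code. Section~\ref{sec:main} states the theorem, under the weaker assumption of \citet{bc26}, and explains the argument. Section~\ref{sec:discussion} compares it with the earlier proofs. The four textbook facts that we use are stated in Appendix~\ref{app:background}, and everything else is proved in full.

The statements are due to \citet{bc25,bc26}; our contribution is the proof, whose ingredients have classical sources. Coding points by the indicators of a sequence of sets goes back to \citet{sz38}, and such codes underlie constructions of regular conditional distributions \citep[see][Chapter~V]{par67}. Passing through a compact space that contains the sample space is a familiar device for random measures; compare \citet{bpr06}. The principle that the mean of a random set function controls its countable additivity is found in \citet{har68} and \citet{orb11}. Normalizing an almost supermartingale by a product is an idea of \citet{rs71}. Our telescoping sum is a variant of the inductions in \citet[Lemma~2.1]{bpr04} and \citet[Theorem~2]{lpr25}.

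\medskip
\noindent\textbf{Notation.} We work on a probability space $(\Omega,\mathcal{A},\Prob)$ with an arbitrary filtration $\G=(\G_n)_{n\geq0}$, and put $\G_\infty=\sigma(\cup_n\G_n)$. The observations $(X_n)_{n\geq1}$ are $\G$-adapted, with values in a Polish space $E$ whose Borel $\sigma$-algebra is $\mathcal{E}$. The predictive distribution $\alpha_n$ is a regular version of $\Prob(X_{n+1}\in\cdot\mid\G_n)$. The space $E^\infty$ has the product topology, and $\nu^\infty$ is the law of an i.i.d.\ sequence with marginal $\nu$. We write $\I$ for indicators, $\wto$ for weak convergence, $\dto$ for convergence in distribution, and a.s.\ for almost surely.

\section{Preliminaries}\label{sec:prelim}

Subsection~\ref{sec:acid} recalls the class of sequences under study. Subsection~\ref{sec:code} describes the code, which involves no probability.

\subsection{Almost Conditionally Identically Distributed Sequences}\label{sec:acid}

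\begin{definition}[A.c.i.d.; \citealp{bc25}]\label{def:acid}
Let $(\xi_n)_{n\geq0}$ be non-negative $\G$-adapted random variables. The sequence $(X_n)_{n\geq1}$ is \textit{$(\xi_n)_{n\geq0}$-a.c.i.d.} if, for each $n\geq0$ and $A\in\mathcal{E}$,
\begin{equation}\label{eq:acid}
\E\big(\alpha_{n+1}(A)\mid\G_n\big)\leq\alpha_n(A)+\xi_n\qquad\text{a.s.}
\end{equation}
\end{definition}

If every $\xi_n$ vanishes, then \eqref{eq:acid}, applied to $A$ and its complement, is the martingale property that defines c.i.d.\ sequences.

\subsection{Binary Codes}\label{sec:code}

Fix a complete metric $d$ for the topology of $E$ and a dense sequence $z_1,z_2,\ldots$ in $E$. The balls
\[
U_{ik}=\{x\in E: d(x,z_i)<1/k\},\qquad i,k\geq1,
\]
form a countable base. Let $S$ be the set of all arrays $s=(s_{ik})_{i,k\geq1}$ of zeros and ones. A \textit{cylinder} is a subset of $S$ that depends on finitely many coordinates. The cylinders form a countable algebra $\mathcal{C}$, and we set $\mathcal{S}=\sigma(\mathcal{C})$. The \textit{code} of $x\in E$ is
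\[
\phi(x)=\big(\I(x\in U_{ik})\big)_{i,k\geq1}\in S .
\]
The map $\phi$ is measurable, because each of its coordinates is. A point can be recovered measurably from its code, which gives the following well-known fact.

\begin{lemma}\label{lem:code}
The map $\phi$ is injective, and $\phi(A)\in\mathcal{S}$ for every $A\in\mathcal{E}$.
\end{lemma}

From now on we identify each point with its code. Then $E$ is a measurable subset of $S$, and $\mathcal{E}=\{B\in\mathcal{S}:B\subseteq E\}$. Probability measures on $E$ are the same as probability measures on $S$ that give mass one to $E$; in particular, $\alpha_n(B)$ means $\alpha_n(B\cap E)$ for $B\in\mathcal{S}$. The ball $U_{ik}$ is the intersection of $E$ with the cylinder $\{s_{ik}=1\}$. Open sets and weak convergence always refer to the original topology of $E$.

\section{Convergence of A.c.i.d.\ Sequences}\label{sec:main}

The next statement contains Theorem~1 of \citet{bc25}, since a sum with finite expectation is a.s.\ finite. Its proof is in Appendix~\ref{app:proofs}.

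\begin{theorem}\label{thm:main}
Suppose that $(X_n)_{n\geq1}$ is $(\xi_n)_{n\geq0}$-a.c.i.d.\ and that $\sum_{n\geq0}\xi_n<\infty$ a.s. Then there is a random probability measure $\alpha$ on $E$ such that
\begin{enumerate}[label=(\roman*)]
\item $\alpha_n\wto\alpha$ a.s.;
\item $(X_n,X_{n+1},\ldots)\dto Z$, where $Z$ is an exchangeable sequence directed by $\alpha$, that is, $Z$ has law $\E(\alpha^\infty(\cdot))$.
\end{enumerate}
\end{theorem}

The argument turns on one observation. With the weights $w_n=\prod_{k<n}(1+\xi_k)^{-1}$, which decrease to a positive limit $w$, the process
\[
w_n\big(1+\alpha_n(B)\big),\qquad n\geq0,
\]
is a bounded supermartingale. Its convergence, for cylinders $B$, defines a random probability measure $\alpha$ on $S$. Its decreasing expectations give
\[
\E\big[w\,(1+\alpha(B))\big]\leq\E\big[w_m\,(1+\alpha_m(B))\big].
\]
Limits of measures need not be interchangeable with limits of sets, but this inequality involves only the two random measures $\alpha$ and $\alpha_m$. It therefore passes from cylinders to all measurable sets. Since $\alpha_m$ gives no mass to $S\setminus E$ and $w_m\to w$, neither does $\alpha$. The following example shows what this step rules out.

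\begin{example}[Escape of mass]
Let $E=\mathbb{R}$ with its usual metric, and let $X_n=n$. Each ball has predictive probability zero from some time on. Hence the probabilities of all cylinders converge, and their limit is the point mass at the zero array, which is the code of no real number. Here \eqref{eq:acid} forces $\xi_n\geq1$, so $w=0$ and the inequality above says nothing.
\end{example}

Carrying one more factor through the proof of (ii) gives the stable convergence established by \citet{bc26}.

\begin{corollary}\label{cor:stable}
In the setting of Theorem~\ref{thm:main}, let $H\in\mathcal{A}$ have positive probability. Then the law of $(X_n,X_{n+1},\ldots)$ under $\Prob(\cdot\mid H)$ converges weakly to $\E(\alpha^\infty(\cdot)\mid H)$.
\end{corollary}

\section{Discussion}\label{sec:discussion}

The theorem can be deduced in a few lines by quoting \citet{bpr06} or Lemma~2.4 of \citet{bpr04}, followed by Lemma~8.2 of \citet{ald85}. Those results, however, contain both the construction of the limiting measure and the passage to the shifted sequence, which are the substance of the theorem. The present proof carries out both tasks in about a page. The inequality \eqref{eq:key} below does the work of the tightness estimate in \citet{bc25}, and of weak sequential completeness and the representation of stable limits in \citet{bc26}. The two conclusions then come from the same elementary criterion, Lemma~\ref{lem:base}. We apply \eqref{eq:acid} only to sets, as it is stated, so no class of test functions has to be chosen. The weights $w_n$ make almost sure summability as easy to handle as summability in mean, with no stopping argument.

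The proof of (i) never mentions the observations. It thus applies to any adapted sequence of random probability measures that satisfies \eqref{eq:acid} with a.s.\ summable errors. It does use the fact that $\xi_n$ is the same for all sets $A$. For this reason it does not replace the more general results of \citet{bpr06} and \citet{lpr25}, which assume no such uniformity.

\begin{thebibliography}{99}

\bibitem[Aldous(1985)]{ald85}
Aldous, D.~J. (1985). Exchangeability and related topics. In \textit{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIII}, Lecture Notes in Mathematics 1117, 1--198. Springer.

\bibitem[Battiston and Cappello(2025)]{bc25}
Battiston, M. and Cappello, L. (2025). Bayesian predictive inference beyond martingales. arXiv:2507.21874.

\bibitem[Battiston and Cappello(2026)]{bc26}
Battiston, M. and Cappello, L. (2026). Limit theorems for almost conditionally identically distributed random variables. arXiv:2611.28967.

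\bibitem[Berti et~al.(2004)]{bpr04}
Berti, P., Pratelli, L. and Rigo, P. (2004). Limit theorems for a class of identically distributed random variables. \textit{Annals of Probability} 32, 2029--2052.

\bibitem[Berti et~al.(2006)]{bpr06}
Berti, P., Pratelli, L. and Rigo, P. (2006). Almost sure weak convergence of random probability measures. \textit{Stochastics} 78, 91--97.

\bibitem[Billingsley(1995)]{bil95}
Billingsley, P. (1995). \textit{Probability and Measure}, 3rd edn. Wiley.

\bibitem[Billingsley(1999)]{bil99}
Billingsley, P. (1999). \textit{Convergence of Probability Measures}, 2nd edn. Wiley.

\bibitem[Fong et~al.(2023)]{fhw23}
Fong, E., Holmes, C. and Walker, S.~G. (2023). Martingale posterior distributions. \textit{Journal of the Royal Statistical Society, Series B} 85, 1357--1391.

\bibitem[Fortini and Petrone(2020)]{fp20}
Fortini, S. and Petrone, S. (2020). Quasi-Bayes properties of a procedure for sequential learning in mixture models. \textit{Journal of the Royal Statistical Society, Series B} 82, 1087--1114.

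\bibitem[Harris(1968)]{har68}
Harris, T.~E. (1968). Counting measures, monotone random set functions. \textit{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und Verwandte Gebiete} 10, 102--119.

\bibitem[Kallenberg(1988)]{kal88}
Kallenberg, O. (1988). Spreading and predictable sampling in exchangeable sequences and processes. \textit{Annals of Probability} 16, 508--534.

\bibitem[Leisen et~al.(2025)]{lpr25}
Leisen, F., Pratelli, L. and Rigo, P. (2025). Weak convergence of predictive distributions. arXiv:2507.19169.

\bibitem[Orbanz(2011)]{orb11}
Orbanz, P. (2011). Projective limit random probabilities on Polish spaces. \textit{Electronic Journal of Statistics} 5, 1354--1373.

\bibitem[Parthasarathy(1967)]{par67}
Parthasarathy, K.~R. (1967). \textit{Probability Measures on Metric Spaces}. Academic Press.

\bibitem[Robbins and Siegmund(1971)]{rs71}
Robbins, H. and Siegmund, D. (1971). A convergence theorem for non negative almost supermartingales and some applications. In \textit{Optimizing Methods in Statistics}, 233--257. Academic Press.

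\bibitem[Szpilrajn(1938)]{sz38}
Szpilrajn, E. (1938). The characteristic function of a sequence of sets and some of its applications. \textit{Fundamenta Mathematicae} 31, 207--223.

\end{thebibliography}

\appendix

\section{Background and Auxiliary Results}\label{app:background}

We use the following facts. The first three are in \citet{bil95}, and the fourth is part of Theorem~2.1 of \citet{bil99}.

\begin{enumerate}[label=(F\arabic*)]
\item\label{f:doob} \textit{Martingale convergence.} A bounded supermartingale converges a.s. For an event $H$, $\Prob(H\mid\G_n)\to\Prob(H\mid\G_\infty)$ in $L^1$. (Only Corollary~\ref{cor:stable} uses the second assertion.)
\item\label{f:kolm} \textit{Kolmogorov extension for binary sequences.} A finitely additive probability on $\mathcal{C}$ extends uniquely to a probability measure on $\mathcal{S}$.
\item\label{f:mono} \textit{Monotone class theorem.} A class of sets that contains an algebra, and is closed under increasing and decreasing sequential limits, contains the $\sigma$-algebra generated by that algebra.
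\item\label{f:port} \textit{Portmanteau theorem.} If probability measures $\nu_n,\nu$ on a metric space satisfy $\liminf_n\nu_n(G)\geq\nu(G)$ for all open $G$, then $\nu_n\wto\nu$.
\end{enumerate}

We apply \ref{f:port} in the following standard form \citep[compare][Theorem~2.2]{bil99}.

\begin{lemma}\label{lem:base}
Let $\nu_n,\nu$ be probability measures on a metric space with a given countable base. If $\nu_n(V)\to\nu(V)$ whenever $V$ is a finite union of basic sets, then $\nu_n\wto\nu$.
\end{lemma}

\begin{proof}
An open set $G$ is the increasing union of a sequence $(V_j)$ of such sets. Hence $\liminf_n\nu_n(G)\geq\sup_j\nu(V_j)=\nu(G)$.
\end{proof}

\section{Proofs}\label{app:proofs}

\subsection{Proof of Section~\ref{sec:prelim}}

\begin{proof}[Proof of Lemma~\ref{lem:code}]
For $s\in S$, let $\psi_k(s)=z_i$, where $i$ is the least index with $s_{ik}=1$, or $i=1$ if there is none. Put $\psi(s)=\lim_k\psi_k(s)$ if this sequence is Cauchy, and $\psi(s)=z_1$ otherwise. The limit exists by completeness, and $\psi:S\to E$ is measurable because each $\psi_k$ is. For $x\in E$, density gives $d(\psi_k(\phi(x)),x)<1/k$, so $\psi(\phi(x))=x$. Thus $\phi$ is injective, and
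\[
\phi(A)=\{s\in S:\phi(\psi(s))=s\}\cap\psi^{-1}(A)\in\mathcal{S}. \qedhere
\]
\end{proof}

\subsection{Proofs of Section~\ref{sec:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textit{Step 1: a supermartingale.} Let $w_0=1$ and $w_{n+1}=w_n/(1+\xi_n)$. Then $w_{n+1}$ is $\G_n$-measurable, and $w_n\downarrow w\geq\exp(-\sum_n\xi_n)>0$ a.s. For $B\in\mathcal{S}$, put $M_n(B)=w_n(1+\alpha_n(B))\in[0,2]$. By \eqref{eq:acid},
\[
\E\big(M_{n+1}(B)\mid\G_n\big)\leq w_n\,\frac{1+\alpha_n(B)+\xi_n}{1+\xi_n}\leq M_n(B).
\]
So $M_n(B)$ converges a.s.\ by \ref{f:doob}, and since $w>0$ a.s., so does $\alpha_n(B)$.

\medskip\noindent
\textit{Step 2: the limiting measure.} As $\mathcal{C}$ is countable, there is an event in $\G_\infty$ of probability one on which $\alpha_n(C)$ converges for all $C\in\mathcal{C}$. On this event the limit is a finitely additive probability on $\mathcal{C}$, and \ref{f:kolm} extends it to a probability measure $\alpha$ on $S$. Off this event, put $\alpha=\alpha_0$. Thus
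\begin{equation}\label{eq:cyl}
\Prob\big(\alpha_n(C)\to\alpha(C)\text{ for all }C\in\mathcal{C}\big)=1.
\end{equation}
Fix $m\geq0$, and consider the sets $B\in\mathcal{S}$ for which $\alpha(B)$ is $\G_\infty$-measurable and
\begin{equation}\label{eq:key}
\E\big[w\,(1+\alpha(B))\big]\leq\E\big[w_m\,(1+\alpha_m(B))\big].
\end{equation}
Every cylinder is such a set, because for a cylinder the left side is $\lim_n\E M_n(B)$ and the right side is $\E M_m(B)$. These sets form a monotone class, by bounded convergence. By \ref{f:mono}, they make up all of $\mathcal{S}$. Now take $B=S\setminus E$, for which $\alpha_m(B)=0$, and let $m\to\infty$:
\[
\E\big[w\,\alpha(S\setminus E)\big]\leq\E(w_m-w)\to0 .
\]
Since $w>0$ a.s., we get $\alpha(E)=1$ a.s. After setting $\alpha=\alpha_0$ on the exceptional event, $\alpha$ is a $\G_\infty$-measurable random probability measure on $E$ that satisfies \eqref{eq:cyl}.

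\medskip\noindent
\textit{Step 3: weak convergence.} A finite union of the balls $U_{ik}$ is the intersection of $E$ with a cylinder. Hence \eqref{eq:cyl} and Lemma~\ref{lem:base} prove (i).

\medskip\noindent
\textit{Step 4: asymptotic exchangeability.} Let $Y_n=(X_{n+1},X_{n+2},\ldots)$. Fix cylinders $C_1,\ldots,C_r$ and the rectangle $R=\{x\in E^\infty:x_1\in C_1,\ldots,x_r\in C_r\}$. For $0\leq j\leq r$, put
\[
T_{n,j}=\E\Big[\prod_{l=1}^{j}\I(X_{n+l}\in C_l)\prod_{l=j+1}^{r}\alpha_n(C_l)\Big].
\]
The products defining $T_{n,j}$ and $T_{n,j-1}$ differ only in the $j$th factor. All the other factors lie in $[0,1]$ and are $\G_{n+j-1}$-measurable. Conditioning on $\G_{n+j-1}$ therefore gives
\begin{equation}\label{eq:tele}
|T_{n,j}-T_{n,j-1}|\leq\E\big|\alpha_{n+j-1}(C_j)-\alpha_n(C_j)\big|\to0\qquad(n\to\infty),
\end{equation}
by \eqref{eq:cyl} and bounded convergence. For the same reasons, $T_{n,0}\to\E(\alpha^\infty(R))$. Summing \eqref{eq:tele} over $j=1,\ldots,r$, we obtain
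\[
\Prob(Y_n\in R)=T_{n,r}\to\E(\alpha^\infty(R)).
\]
The sets that restrict finitely many coordinates to balls $U_{ik}$ form a countable base of $E^\infty$. Because $\mathcal{C}$ is an algebra, any finite union of them is a finite disjoint union of rectangles like $R$. Lemma~\ref{lem:base} now proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stable}]
Let $h_n=\Prob(H\mid\G_n)$ and $h=\Prob(H\mid\G_\infty)$. Insert the factor $h_n$ inside the expectation defining each $T_{n,j}$. It is $\G_n$-measurable and lies in $[0,1]$, so \eqref{eq:tele} still holds. Since $h_n\to h$ in $L^1$ by \ref{f:doob}, it follows that $\E[h\,\I(Y_n\in R)]\to\E[h\,\alpha^\infty(R)]$. Both $Y_n$ and $\alpha$ are $\G_\infty$-measurable, so $h$ may be replaced by the indicator of $H$ on both sides. Divide by $\Prob(H)$ and apply Lemma~\ref{lem:base} as in Step~4.
\end{proof}

\end{document}
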